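\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ri}{ri}

\title{A short proof of the DSR graph condition for injectivity\\ in systems of interacting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Banaji and Craciun that a condition on the cycles of the ``DSR graph'' forces corresponding minors of two matrices to have nonnegative product, and so rules out multiple equilibria in interaction networks with outflows. A pair of minors of opposite sign is converted into an eigenvector with a negative eigenvalue. The signs of this vector select a subgraph in which the condition is violated, either by two cycles which meet or by a product of inequalities around one cycle. No cancellation of terms in determinants is needed. The theorem is obtained in its original generality, for arbitrary sets of matrices, together with its dynamical consequences.
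\end{abstract}

\section{Introduction}

In models from chemistry, biology and ecology, one often knows which quantities take part in which processes, and with what sign, while knowing little about the rates. Banaji and Craciun \cite{BC} showed that this can be enough to exclude multiple equilibria. They record the information in a bipartite multigraph, the {\bf directed species-reaction graph} (DSR graph), and prove that a requirement on its cycles, {\bf Condition~($*$)}, makes the vector field injective once every species has an outflow. The substance of their result is an inequality between minors, Theorem~4.1 of \cite{BC}. Our purpose is:
\begin{enumerate}
\item to prove this inequality in about a page, using only elementary facts about matrices and directed graphs;
\item to recover from it all the conclusions about equilibria in Corollary~4.2 of \cite{BC}.
\end{enumerate}

Earlier proofs of results of this kind follow two lines. The first works with {\bf determinant expansions}. It includes the treatment of mass action networks by Craciun and Feinberg \cite{CF}, its extension to general kinetics \cite{BC0}, and \cite{BC} itself, where eleven auxiliary results relate terms of determinants to subgraphs, compute their signs, and cancel them in pairs. Kaltenbach \cite{K} gave more direct expansions for networks of irreversible reactions with no species on both sides of a reaction. For the general theorem, the later accounts \cite{B,ABP} refer the reader to the original proof.

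The second line works with {\bf signs of vectors}, and is the closer to ours. Shinar and Feinberg \cite{SF} prove that similar cycle conditions make a chemical reaction network ``concordant''; see also \cite{KSF}. From a putative counterexample they build a ``sign-causality graph'' whose directed cycles are all even, pass to a source component, and obtain inconsistent inequalities. We borrow this scheme. In \cite{SF}, however, the source can be complicated, and it has to be split into blocks of two kinds, which are studied by means of ear decompositions.

What is new here, as far as we know, is the observation that this analysis disappears if one first fixes a matching of species to interactions, and only then chooses the vector. Condition~($*$) then forces the source to be a single cycle. Other ingredients also have precedents. Fixing one term of one determinant, and the degree argument in Step~2 below, come from \cite{BC} (Lemmas~5.6 and~5.7). Moving a matching to the diagonal is standard in qualitative matrix theory \cite{BS,HKG}. The passage from a negative minor to a vector whose signs are reversed is due to Fiedler and Pt\'ak \cite{FP}, and multiplying row inequalities around a cycle is familiar from Brualdi's eigenvalue inclusion theorem \cite{Br}. None of these results is assumed in what follows.

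\subsection{Summary of the results}

{\bf The inequality.} Theorem~\ref{main} is the Banaji--Craciun inequality. Its entire proof consists of Lemma~\ref{vectors} and Section~\ref{secproof}.

{\bf Injectivity and equilibria.} Corollary~\ref{maincor} collects the consequences for dynamical systems. They are deduced essentially as in \cite{BC}, by the Cauchy--Binet formula, the Gale--Nikaid\^o theorem and a perturbation argument.

\subsection{An example: a single cycle}
\label{secintroex}

The mechanism can be seen for the pair
\[
A=\begin{bmatrix} a&-b\\-c&d\end{bmatrix},\qquad B=\begin{bmatrix}1&0\\0&1\end{bmatrix},\qquad a,b,c,d>0 .
\]
The DSR graph, defined below, has just one cycle, and Condition~($*$) says that $ad=bc$. If $\det A\,\det B<0$, then $A$ has a negative eigenvalue with a positive eigenvector $u$. The two rows give $au_1<bu_2$ and $du_2<cu_1$, and multiplying these gives $ad<bc$. We shall find such a cycle of inequalities inside any supposed counterexample to the theorem.

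\section{Interaction networks}

Let $X\subset\mathbb{R}^n$ be a {\bf rectangular domain}, that is, a product of $n$ intervals of any kind. Let $v:X\to\mathbb{R}^m$ give the rates of $m$ interactions, and let $f$ convert these into rates of change of the $n$ species. For $\theta\subset\{1,\ldots,n\}$ consider
\begin{equation}
\tag{$N_\theta$}\label{N}
\dot x=f(v(x))-Q_\theta(x),\qquad Q_\theta(x)=[q_1(x_1),\ldots,q_n(x_n)]^T,
\end{equation}
where $q_i'>0$ for $i\in\theta$ and $q_i\equiv0$ otherwise. All functions are $C^1$. We write $(N_0)$ for the system with $\theta=\emptyset$ and $(N_+)$ for the system with $\theta=\{1,\ldots,n\}$. The Jacobian of $(N_0)$ is $S(x)V(x)$, where $S(x)=Df(v(x))$ and $V(x)=Dv(x)$.

An {\bf affine subset} $E$ of $X$ is the intersection of $X$ with an affine subspace. We write $\ri E$ for its relative interior, and $L_E$ for the linear span of $E-E$. If $E$ is invariant, an equilibrium in $E$ is {\bf nondegenerate} when the Jacobian there annihilates no nonzero vector of $L_E$.

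\section{Matrix-theoretic results}

{\bf Notation.} For a real matrix $M$, the rows in $\delta$ and the columns in $\gamma$ form the submatrix $M(\delta|\gamma)$. Its determinant, when $|\delta|=|\gamma|\geq1$, is $M[\delta|\gamma]$, and $M[\delta]=M[\delta|\delta]$. A square matrix is a {\bf $P$ matrix} if every $M[\delta]$ is positive, and a {\bf $P_0$ matrix} if every $M[\delta]$ is nonnegative. The negatives of such matrices are {\bf $P^{(-)}$} and {\bf $P_0^{(-)}$ matrices} respectively.

\subsection{Determinants of opposite sign}

\begin{lem}
\label{vectors}
Let $A,B$ be real $k\times k$ matrices with $\det A\,\det B<0$. After the same permutation has been applied to the columns of both, there are vectors $u,w\in\mathbb{R}^k$ with a common nonempty support $\eta$ such that
\begin{equation}
\label{rows}
u_iB_{ii}w_i>0\qquad\mbox{and}\qquad\sum_{j=1}^k u_iA_{ij}w_j<0\qquad\mbox{for all } i\in\eta .
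\end{equation}
\end{lem}

\begin{proof}
Some term in the expansion of $\det B$ has the sign of $\det B$. A column permutation multiplies both determinants, and all their terms, by the same sign, so we may take this to be the diagonal term. Then $D=\mathrm{diag}(B_{11},\ldots,B_{kk})$ satisfies $\det(AD)<0$. The monic polynomial $\det(\lambda I+AD)$ is negative at $0$, and so has a root $\lambda>0$. Choose $u\neq0$ with $ADu=-\lambda u$ and put $w=Du$. As $D$ is nonsingular, $u$ and $w$ have the same support. The two quantities in (\ref{rows}) equal $w_i^2$ and $-\lambda u_i^2$.
\end{proof}

\subsection{Injectivity}

The next lemma is standard, and is needed only for Corollary~\ref{maincor}. It rests on the theorem of Gale and Nikaid\^o \cite[Theorem~4]{GN}: {\em a $C^1$ map from a closed box $\prod_{i=1}^k[a_i,b_i]$, $a_i<b_i$, to $\mathbb{R}^k$ is injective if its Jacobian is everywhere a $P$ matrix.}

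\begin{lem}
\label{inj}
Let $F:X\to\mathbb{R}^n$ be a $C^1$ map with $P_0^{(-)}$ Jacobians, and let $Q(x)=[q_1(x_1),\ldots,q_n(x_n)]^T$ be $C^1$ with every $q_i'>0$. Then $F-Q$ has $P^{(-)}$ Jacobians and is injective on $X$.
\end{lem}

\begin{proof}
With $M=-DF$, and with $M[\emptyset]=1$, multilinearity gives
\[
(M+DQ)[\delta]=\sum_{\beta\subset\delta}M[\beta]\prod_{i\in\delta\setminus\beta}q_i'\;\geq\;\prod_{i\in\delta}q_i'\;>\;0 .
\]
Given distinct $a,b\in X$, let $\delta=\{i:a_i\neq b_i\}$. The box with opposite corners $a$ and $b$ lies in $X$. On it, the components of $Q-F$ indexed by $\delta$ are functions of the variables indexed by $\delta$, with a $P$ matrix as Jacobian. By the Gale--Nikaid\^o theorem they take different values at $a$ and $b$.
\end{proof}

\section{DSR graphs}

\subsection{Definitions}

Let $\mathcal{A},\mathcal{B}$ be sets of real $n\times m$ matrices. We describe the graph $G_{\mathcal{A},\mathcal{B}}$ of \cite[Section~4.2]{BC} one edge at a time. It has S-vertices $S_1,\ldots,S_n$ and R-vertices $R_1,\ldots,R_m$. For each sign $s=\pm1$, there is one edge of sign $s$ between $S_i$ and $R_j$ if at least one of the following holds, and none otherwise:
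\begin{itemize}
\item $\sign A_{ij}=s$ for some $A\in\mathcal{A}$, in which case the edge may be traversed from $R_j$ to $S_i$;
\item $\sign B_{ij}=s$ for some $B\in\mathcal{B}$, in which case the edge may be traversed from $S_i$ to $R_j$.
\end{itemize}
The edge has {\bf label} $\ell\in(0,\infty)$ if $A_{ij}=s\ell$ for every $A\in\mathcal{A}$. If there is no such $\ell$, its label is $\infty$. In particular:
\begin{equation}
\label{labels}
\begin{gathered}
\mbox{an edge between $S_i$ and $R_j$ with a finite label}\\
\mbox{has sign $\sign A_{ij}$ and label $|A_{ij}|$, for every $A\in\mathcal{A}$.}
\end{gathered}
\end{equation}

{\bf Cycles.} A cycle is a subgraph traced by a closed walk which follows permitted directions, repeats no edge, and repeats no vertex except on closing. Such a walk {\bf orients} the cycle. Cycles of length $2$ are allowed. A cycle with successive edges $e_1,\ldots,e_{2r}$ is an {\bf e-cycle} if the product of their signs is $(-1)^r$. It is an {\bf s-cycle} if all their labels are finite, and the labels of $e_1,e_3,\ldots,e_{2r-1}$ have the same product as those of $e_2,e_4,\ldots,e_{2r}$.

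{\bf Intersections.} Two distinct cycles have {\bf S-to-R intersection} if they meet, they can be oriented so as to agree on all common edges, and every component of their intersection is a path of odd length.

\subsection{The main results}

{\bf Condition ($*$):} every e-cycle is an s-cycle, and there is no pair of e-cycles with S-to-R intersection.

\begin{thm}[Banaji and Craciun]
\label{main}
Let $\mathcal{S}$ and $\mathcal{V}$ be sets of real matrices, of sizes $n\times m$ and $m\times n$ respectively. Suppose that $G=G_{\mathcal{S},-\mathcal{V}^T}$ satisfies Condition~$(*)$. Then
\[
(-1)^{|\delta|}\,S[\delta|\gamma]\,V[\gamma|\delta]\geq0
\]
for all $S\in\mathcal{S}$, all $V\in\mathcal{V}$, and all nonempty $\delta\subset\{1,\ldots,n\}$, $\gamma\subset\{1,\ldots,m\}$ with $|\delta|=|\gamma|$.
\end{thm}

The proof is in the next section. The DSR graph of the network $(N_0)$ is obtained by taking $\mathcal{S}=\{S(x):x\in X\}$ and $\mathcal{V}=\{V(x):x\in X\}$, and its DSR graph at a point $x$ by taking $\mathcal{S}=\{S(x)\}$ and $\mathcal{V}=\{V(x)\}$.

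\begin{cor}[Banaji and Craciun]
\label{maincor}
Suppose that Condition~$(*)$ holds for the DSR graph of $(N_0)$, or for its DSR graph at each point of $X$. Then:
\begin{enumerate}
\item $(N_0)$ has $P_0^{(-)}$ Jacobians.
\item $(N_+)$ has $P^{(-)}$ Jacobians and an injective vector field, and so has at most one equilibrium in $X$.
\item For any $\theta$, and any affine subset $E$ of $X$ invariant under $(N_\theta)$, at most one nondegenerate equilibrium of $(N_\theta)$ lies in $\ri E$.
\end{enumerate}
\end{cor}

\begin{proof}
Fix $x\in X$ and put $S=S(x)$, $V=V(x)$. Under either hypothesis, Theorem~\ref{main} and the Cauchy--Binet formula give
\[
(-SV)[\delta]=\sum_{|\gamma|=|\delta|}(-1)^{|\delta|}S[\delta|\gamma]V[\gamma|\delta]\geq0 .
\]
This is the first claim. The second now follows from Lemma~\ref{inj}, and the third from Lemma~\ref{nondeg} in the appendix.
\end{proof}

\section{Graph-theoretic results}
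\label{secproof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the inequality fails for some $S,V,\delta,\gamma$. Then $A=S(\delta|\gamma)$ and $B=(-V^T)(\delta|\gamma)$ satisfy $\det A\,\det B<0$. Take $u,w,\eta$ from Lemma~\ref{vectors}, and renumber the vertices of $G$ so that $S_i$ belongs to row $i$, and $R_j$ to column $j$, of the permuted matrices $A$ and $B$. Put $t_{ij}=u_iA_{ij}w_j$. Define a digraph $H$ on the vertices $S_i,R_i$ ($i\in\eta$), with arcs
\[
S_i\to R_i\quad\mbox{for every } i\in\eta,\qquad\qquad R_j\to S_i\quad\mbox{whenever } t_{ij}<0 .
\]
By (\ref{rows}), every vertex of $H$ has an incoming arc.

Identify $S_i\to R_i$ with the edge of $G$ supplied by $B_{ii}$, whose sign is $\sign(u_iw_i)$. Identify $R_j\to S_i$ with the edge supplied by $A_{ij}$, whose sign is $-\sign(u_iw_j)$. Each of these edges may be traversed in the direction of its arc. Opposite arcs have opposite signs, so distinct arcs are distinct edges. Thus the directed cycles of $H$ are distinct cycles of $G$. From now on, cycles of $H$ are always directed.

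\medskip\noindent
{\bf Step 1. Every cycle of $H$ is an e-cycle.}
Multiply the signs along a cycle of length $2r$. Each vertex contributes its factor $\sign u_i$ or $\sign w_j$ twice, and each of the $r$ arcs leaving an R-vertex contributes $-1$. The product is $(-1)^r$.

\medskip\noindent
{\bf Step 2. Distinct cycles of $H$ share no vertex.}
Suppose that two of them meet. They agree in direction on common edges, and each component of their intersection is a directed path, possibly a single vertex. This path cannot end at an S-vertex $S_i$, since both cycles must leave $S_i$ by its only outgoing arc. It cannot begin at an R-vertex $R_i$, since both must enter $R_i$ by its only incoming arc. So it runs from an S-vertex to an R-vertex, and has odd length. By Step~1 we have two e-cycles with S-to-R intersection, contrary to Condition~($*$).

\medskip\noindent
{\bf Step 3. Some cycle $C$ of $H$ contains every arc that ends on it.}
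Take a strongly connected component $K$ of $H$ which no arc enters from outside. Every arc ending in $K$ begins in $K$, and hence lies on a cycle in $K$. Since every vertex has an incoming arc, $K$ contains a cycle $C$. An arc ending at a vertex of $C$ lies on a cycle which meets $C$, and by Step~2 that cycle is $C$.

\medskip\noindent
{\bf Step 4. $C$ is not an s-cycle.}
The arcs of $C$ are $R_{\sigma(i)}\to S_i$ and $S_i\to R_i$, for $i$ in some set $\beta\subset\eta$, where $\sigma$ is a permutation of $\beta$. If one of them has label $\infty$ we are done. Otherwise, by (\ref{labels}), their labels are $|A_{i\sigma(i)}|$ and $|A_{ii}|$. Moreover (\ref{labels}) shows that $A_{ii}$ has the sign of the edge $S_i\to R_i$, namely $\sign(u_iw_i)$, so that $t_{ii}>0$. By Step~3, the only negative $t_{ij}$ in row $i\in\beta$ is $t_{i\sigma(i)}$. Therefore (\ref{rows}) gives $t_{ii}+t_{i\sigma(i)}\leq\sum_jt_{ij}<0$. Dividing by $|u_i|$,
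\[
0<|A_{ii}|\,|w_i|<|A_{i\sigma(i)}|\,|w_{\sigma(i)}|\qquad(i\in\beta).
\]
On multiplying these inequalities the factors $|w_i|$ cancel, leaving
\begin{equation}
\label{expansive}
\prod_{i\in\beta}|A_{ii}|<\prod_{i\in\beta}|A_{i\sigma(i)}| .
\end{equation}
So the two alternating products of labels on $C$ differ.

\medskip
By Steps~1 and~4, $C$ is an e-cycle which is not an s-cycle. This contradicts Condition~($*$).
\end{proof}

\section{Examples}

\subsection{Two cycles which meet}

The following pair is a special case of an example in \cite[Section~5]{BC}:
\[
A=\begin{bmatrix}1&0&1\\0&1&1\\1&1&1\end{bmatrix},\qquad B=I,\qquad\det A\,\det B=-1 .
\]
In Lemma~\ref{vectors} we can take $\lambda=\sqrt2-1$ and $u=w=[1,1,-\sqrt2]^T$. The negative $t_{ij}$ are $t_{13},t_{23},t_{31},t_{32}$, so the cycles of $H$ are
\[
S_1\to R_1\to S_3\to R_3\to S_1\qquad\mbox{and}\qquad S_2\to R_2\to S_3\to R_3\to S_2 .
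\]
Both are s-cycles, but they intersect in the edge $S_3\to R_3$. Here it is Step~2 that locates the failure of Condition~($*$).

\subsection{A cycle which need not be an s-cycle}

The s-cycle hypothesis was used only to exclude infinite labels and (\ref{expansive}). It can therefore be replaced, in Theorem~\ref{main} and Corollary~\ref{maincor}, by a weaker one: every e-cycle has finite labels and, in each of its orientations, the product of the labels on edges leaving R-vertices is at most the product of those on edges leaving S-vertices. This is the DSR graph counterpart of condition~(i) in \cite[Theorem~2.1]{SF}.

In Section~\ref{secintroex} the only cycle is $S_1\to R_1\to S_2\to R_2\to S_1$, with labels $a,c,d,b$, and it has only this orientation. The weaker hypothesis reads $bc\leq ad$, which for that pair is necessary as well as sufficient.

\section{Discussion and Conclusions}

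The proof gives each half of Condition~($*$) one task. The restriction on intersections isolates a cycle along which each row sum in (\ref{rows}) has a single negative term. The s-cycle requirement says that these terms cannot all outweigh the diagonal ones. Short cycles, entries of unknown sign and irreversible interactions need no separate treatment, because the argument deals with one pair of real matrices and with cycles that are directed from the outset.

The order of the two choices in Lemma~\ref{vectors} is what keeps the argument short. Choosing the matching first leaves one arc out of each species and one arc into each interaction, so that cycles can meet only in the forbidden way. This removes the need for the block analysis of \cite{SF}. Choosing an eigenvector next replaces $\det A$ by one inequality per row, which removes the need for the sign formulae and cancellations of \cite{BC}.

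\appendix

\section{Nondegenerate equilibria on invariant affine sets}

The perturbation used here is that of \cite[Appendix~B]{BC}.

\begin{lem}
\label{nondeg}
Suppose that $(N_0)$ has $P_0^{(-)}$ Jacobians, and that the affine subset $E$ of $X$ is invariant under $(N_\theta)$. If $z\in\ri E$ is a nondegenerate equilibrium of $(N_\theta)$, then $(N_\theta)$ has no other equilibrium in $E$.
\end{lem}

\begin{proof}
Let $F=f\circ v-Q_\theta$, and suppose that $F(p)=0$ for some $p\in E$ with $p\neq z$. Put $F_\epsilon(x)=F(x)-\epsilon(x-p)$. For $\epsilon>0$ this map is injective on $X$, by Lemma~\ref{inj} applied to $f\circ v$ and $Q(x)=Q_\theta(x)+\epsilon(x-p)$.

By invariance, $F$ maps $\ri E$ into $L_E$, and hence so does $F_\epsilon$. The derivative $DF(z)$ thus maps $L_E$ into itself, and does so bijectively because $z$ is nondegenerate. The implicit function theorem, applied on $\ri E$, gives zeros $z_\epsilon$ of $F_\epsilon$ with $z_\epsilon\to z$ as $\epsilon\to0$. For small $\epsilon>0$ we have $z_\epsilon\neq p$ and $F_\epsilon(z_\epsilon)=0=F_\epsilon(p)$, contradicting injectivity.
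\end{proof}

\end{document}
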